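\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand*\rmd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An elementary proof of the stability of mKdV multi-solitons]
{An elementary proof of the stability of the multi-solitons\\
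of the modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Le Coz and Wang that the $N$-solitons
of the modified Korteweg-de Vries equation are orbitally stable in $H^N(\R)$.
The proof works in $H^k(\R)$ for every integer $k\geq1$. We write the $N$-fold
Darboux transformation as a smooth involution of an $N$-dimensional torus.
Stability in $L^2(\R)$ then comes down to estimates for the scalar ordinary
differential equation $\theta'=2q+\beta\sin\theta$, and one more conservation
law gives stability in $H^k(\R)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with real-valued solutions on the line of the modified
Korteweg-de Vries equation
\begin{equation}\label{eq:mkdv}\tag{mKdV}
u_t+(u_{xx}+u^3)_x=0.
\end{equation}
For each $c>0$, the equation has the soliton solution
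$\sqrt{2c}\,\sech(\sqrt c\,(x-ct))$. More generally, to $N$ distinct positive
speeds $\mathbf c$ and $N$ phases $\mathbf x$ corresponds an explicit solution
$U^{(N)}_{\mathbf c}(t,x;\mathbf x)$, the multi-soliton, which describes the
collision of $N$ solitons. Its formula is recalled in~\eqref{eq:hirota}. We
prove the following statement.

\begin{theorem}\label{thm:main}
Let $N\geq1$ and $k\geq1$ be integers, let $\mathbf c=(c_1,\dots,c_N)$ with
$0<c_1<\dots<c_N$, and let $\mathbf x\in\R^N$. For every $\eps>0$ there is
$\delta>0$ with the following property. If $u_0\in H^k(\R)$ and
\[
\norm{u_0-U^{(N)}_{\mathbf c}(0,\cdot\,;\mathbf x)}_{H^k}<\delta,
\]
then the solution $u$ of~\eqref{eq:mkdv} with $u(0)=u_0$ satisfies
\[
\inf_{\mathbf y\in\R^N}
\norm{u(t)-U^{(N)}_{\mathbf c}(0,\cdot\,;\mathbf y)}_{H^k}<\eps
\qquad\text{for all }t\in\R.
\]
\end{theorem}

The case $k=N$ is the main theorem of Le Coz and Wang~\cite{LW}. The result is
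therefore known, and our purpose is to simplify its proof. The only facts about
\eqref{eq:mkdv} that we take from the literature are its well-posedness, its
polynomial conservation laws, and Hirota's formula for the multi-solitons.

Three methods have been used for this kind of problem. The first, due to
Maddocks and Sachs~\cite{MS} for the Korteweg-de Vries equation, shows that
multi-solitons are non-degenerate constrained minimizers of a conserved
quantity. This is the method of~\cite{LW}; see also~\cite{LS} for coupled
systems. It requires a variational principle and a count of the negative
eigenvalues of an operator of order $2N$. The second method, due to Martel,
Merle and Tsai~\cite{MMT}, treats well-separated solitons in $H^1$ by
modulation, localized coercivity and almost monotonicity of the mass, and covers
the collision by continuity of the flow. Semenov~\cite{Se} extended it to sums
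of solitons and breathers of~\eqref{eq:mkdv} in $H^2$.

The third method removes the solitons by a B\"acklund (or Darboux)
transformation, uses the stability of the zero solution, and puts the solitons
back. It has its roots in the work of Merle and Vega~\cite{MV}, and was
developed by Mizumachi and Pelinovsky~\cite{MP}, Hoffman and Wayne~\cite{HW},
and Alejo and Mu\~noz~\cite{AM}. Contreras and Pelinovsky~\cite{CP} combined it
with inverse scattering to treat the multi-solitons of the cubic Schr\"odinger
equation for data in a weighted space. Koch and Tataru~\cite{KT} used it to
prove the stability of the multi-solitons of that equation and
of~\eqref{eq:mkdv} in $H^s$ for all $s>-\frac12$. Their theorem is stronger
than Theorem~\ref{thm:main}: it is uniform in the phases, gives a linear bound,
and allows multiple eigenvalues. It rests on trace formulas and on a long
analysis of the soliton addition and removal maps between function spaces.

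Our proof belongs to the third family, and \cite{CP,KT} are the closest works.
Several of its ingredients are borrowed. The Gram matrix form of the $N$-fold
transformation is the classical dressing formula, also used in~\cite{CP,KT}. We
derive it from a Lyapunov matrix identity, as in the work of
Sakhnovich~\cite{Sa}. The scalar form of the Lax pair and its link with the
one-soliton B\"acklund transformation are also classical~\cite{Wa,WSK}. Raising
the regularity afterwards with a polynomial conservation law is a device that we
take from Killip and Vi\c san~\cite{KV}.

The simplification comes from keeping only the \emph{angles} of the
eigenfunctions. For real and distinct eigenvalues, the removal and the addition
of $N$ solitons are then one and the same smooth map of the torus
$(\R/2\pi\Z)^N$, applied pointwise in $x$. This map turns the angles of a
multi-soliton into $N$ kinks which do not interact at all. Since the torus is
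compact, estimates pass through it with constants that do not depend on the
positions of the solitons. Hence there is no need to distinguish colliding from
separated solitons, and we use no coercivity estimate, modulation theory or
scattering theory.

The paper is arranged as follows. Section~\ref{sec:prelim} states the facts that
we quote. In Section~\ref{sec:darboux} we construct the involution and apply it
to the multi-solitons; this is matrix algebra. Section~\ref{sec:angle} contains
three lemmas on a scalar first order differential equation. In
Section~\ref{sec:stability} we combine them to obtain stability, first in $L^2$
and then in $H^k$.

\section{Preliminaries}\label{sec:prelim}

From now on we work with $q=u/\sqrt2$, for which~\eqref{eq:mkdv} reads
\begin{equation}\label{eq:q}
q_t+q_{xxx}+6q^2q_x=0 .
\end{equation}
A prime denotes $\partial_x$. Vectors are columns, $z^\top$ is the transpose of
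$z$, and $z^*=\bar z^\top$.

\subsection{The Cauchy problem and conserved quantities}

Let $k\geq1$ be an integer. Each $q_0\in H^k(\R)$ gives rise to a unique global
solution $q\in\mathcal C(\R,H^k)$ of~\eqref{eq:q}, and for each $t$ the map
$q_0\mapsto q(t)$ is continuous on $H^k$. The flow conserves $\norm{q}_{L^2}$,
as well as a functional
\begin{equation}\label{eq:H}
H_{k+1}(q)=\frac12\int_\R(\partial_x^kq)^2\rmd x+\int_\R p_k[q]\rmd x,
\end{equation}
where $p_k[q]$ is a polynomial in $q,\dots,\partial_x^{k-1}q$ without constant
or linear terms. See~\cite{HPZ,KPV,MGK}.

\subsection{Multi-solitons}

We fix the speeds and set $a=(a_1,\dots,a_N)$, where $a_j=\sqrt{c_j}$. For
$\mathbf y\in\R^N$, let
\[
\tau_{\mathbf y}(x)=\sum_{S\subset\{1,\dots,N\}}i^{|S|}
\prod_{\substack{j,l\in S\\ j<l}}\Bigl(\frac{a_l-a_j}{a_l+a_j}\Bigr)^2
\prod_{j\in S}e^{a_jx+y_j},
\qquad
V_{\mathbf y}=2\im\frac{\tau_{\mathbf y}'}{\tau_{\mathbf y}}
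=2\partial_x\arctan\frac{\im\tau_{\mathbf y}}{\re\tau_{\mathbf y}} .
\]
The multi-solitons are the solutions of~\eqref{eq:mkdv} found by
Hirota~\cite{Hi}:\footnote{In~\cite{LW}, $\re\tau$ and $\im\tau$ are called $f$
and $g$. The product over $j<l$ is present whether $|S|$ is even or odd.}
\begin{equation}\label{eq:hirota}
U^{(N)}_{\mathbf c}(t,\cdot\,;\mathbf y)=\sqrt2\,V_{\mathbf y(t)},
\qquad y_j(t)=y_j-a_j^3t .
\end{equation}
We write $\M=\{V_{\mathbf y}:\mathbf y\in\R^N\}$. We shall also use the kink
\[
K(x)=2\arctan e^x,\qquad\text{which satisfies}\qquad
K'=\sin K=\sech,\quad \cos K=-\tanh .
\]

\section{The Darboux Involution}\label{sec:darboux}

Let $\A=\{b\in\R^N:0<b_1<\dots<b_N\}$. Given $b\in\A$ and a continuous function
$q:\R\to\R$, we call $\theta\in\mathcal C^1(\R,\R^N)$ a \emph{system of angles}
for $(q,b)$ if
\begin{equation}\label{eq:angles}
\theta_j'=2q+b_j\sin\theta_j,\qquad j=1,\dots,N.
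\end{equation}

\subsection{Construction of the involution}

\begin{proposition}\label{prop:darboux}
There exist $E_b(\theta)\in\R$, $F_b(\theta)\in\R$ and
$\Phi_b(\theta)\in\R^N$, depending smoothly on $(b,\theta)\in\A\times\R^N$,
with the following properties.
\begin{enumerate}
\item[(i)] The functions $E_b$ and $F_b$ are $2\pi$-periodic in each
$\theta_j$. Moreover,
\[
\Phi_b(\Phi_b(\theta))-\theta\in(2\pi\Z)^N,\qquad
F_b(\Phi_b(\theta))=-F_b(\theta).
\]
\item[(ii)] Let $\theta$ be a system of angles for $(q,b)$, and let
$r=q+F_b(\theta)$. Then $\Phi_b(\theta)$ is a system of angles for $(r,b)$, and
\begin{equation}\label{eq:trace}
q^2-r^2=\partial_x\bigl(E_b(\theta)\bigr).
\end{equation}
\item[(iii)] If $\theta\in(\pi\Z)^N$, then $F_b(\theta)=0$, and
$\Phi_b(\theta)$ is a point of $(\pi\Z)^N$ which does not depend on $b$.
\end{enumerate}
\end{proposition}

For $N=1$ one can take $E_b+iF_b=be^{i\theta}$ and
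$\Phi_b(\theta)=\theta+\pi$. For general $N$ we use two lemmas. Let
$\Lambda=\diag(b_1,\dots,b_N)$. For $z\in(\C\setminus\{0\})^N$, define the real
symmetric matrix $G(z)$ by
\[
G(z)_{jl}=\frac{2\re(z_j\bar z_l)}{b_j+b_l},
\qquad\text{or equivalently}\qquad
\Lambda G+G\Lambda=zz^*+\bar zz^\top .
\]
It is positive definite, because the $b_j$ are distinct and
$\eta^\top G\eta=2\int_0^\infty|\sum_j\eta_jz_je^{-b_js}|^2\rmd s$ for
$\eta\in\R^N$. We may thus set
\[
w=G(z)^{-1}z,\qquad m(z)=z^\top w,\qquad \D z=iw .
\]

\begin{lemma}\label{lem:algebra}
No entry of $w$ vanishes, and
\[
G(\D z)=G(w)=G(z)^{-1},\qquad \D\D z=-z,\qquad m(\D z)=-m(z).
\]
If $P$ is real, diagonal and invertible, then $m(Pz)=m(z)$ and
$\D(Pz)=P^{-1}\D z$.
\end{lemma}

\begin{proof}
Multiplying the identity that defines $G$ by $G^{-1}$ on both sides gives
\begin{equation}\label{eq:lyapunov}
\Lambda G^{-1}+G^{-1}\Lambda=ww^*+\bar ww^\top .
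\end{equation}
Hence $|w_j|^2=b_j(G^{-1})_{jj}>0$ and $G(iw)=G(w)=G^{-1}$. It follows that
$\D\D z=iG(z)\,iw=-z$ and $m(\D z)=-w^\top G(z)\,w=-m(z)$. The last assertion
follows from $G(Pz)=PG(z)P$.
\end{proof}

The next lemma concerns the Zakharov-Shabat system, whose two real components we
write as one complex number.

\begin{lemma}\label{lem:ZS}
Let $q$ be real and continuous, and let $z:\R\to(\C\setminus\{0\})^N$ solve
\begin{equation}\label{eq:ZS}
z'=iqz-\tfrac12\Lambda\bar z .
\end{equation}
Let $r=q+\im m(z)$. Then $\D z$ solves~\eqref{eq:ZS} with $r$ in place of $q$,
and $(\re m(z))'=q^2-r^2$.
\end{lemma}

\begin{proof}
We have $(z_j\bar z_l)'=-\frac12(b_j\bar z_j\bar z_l+b_lz_jz_l)$, so that
$G'=-\frac12(zz^\top+\bar zz^*)$. With $n=z^*w$, this gives
\[
w'=G^{-1}(z'-G'w)=iqw-\tfrac12G^{-1}\Lambda\bar z+\tfrac12(mw+n\bar w).
\]
Applying~\eqref{eq:lyapunov} to $\bar z$, we find
$G^{-1}\Lambda\bar z=-\Lambda\bar w+\bar mw+n\bar w$. Therefore
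$w'=irw+\frac12\Lambda\bar w$, which is the required equation for $iw$. Finally,
\[
m'=(z')^\top w+z^\top w'=i(q+r)m+i\im(z^\top\Lambda\bar w),
\]
and the real part of the right-hand side is $-(q+r)\im m=q^2-r^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:darboux}]
Say that $\theta\in\R^N$ is an angle of $z$ if $z_j\in\R e^{i\theta_j/2}$ for
all $j$. This determines $\theta$ modulo $(2\pi\Z)^N$. By the last assertion of
Lemma~\ref{lem:algebra}, the number $m(z)$ and the angles of $\D z$ depend only
on $b$ and $\theta$. We define $E_b(\theta)+iF_b(\theta)=m(z)$, and we let
$\Phi_b(\theta)$ be an angle of $\D z$. Since $\A\times\R^N$ is convex, this
angle can be chosen smooth in $(b,\theta)$. Property~(i) follows from
Lemma~\ref{lem:algebra}.

If $z(x)$ has a continuous angle $\theta(x)$, then dividing the $j$-th component
of~\eqref{eq:ZS} by $z_j$ shows that~\eqref{eq:ZS} is equivalent
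to~\eqref{eq:angles} together with
\begin{equation}\label{eq:modulus}
(\log|z_j|^2)'=-b_j\cos\theta_j,\qquad j=1,\dots,N.
\end{equation}
Every system of angles is therefore the angle of a solution of~\eqref{eq:ZS},
and (ii) follows from Lemma~\ref{lem:ZS}.

A constant $\theta\in(\pi\Z)^N$ is a system of angles for $(0,b)$.
By~\eqref{eq:trace}, $r=F_b(\theta)$ vanishes. The constant $\Phi_b(\theta)$ is
then also a system of angles for $(0,b)$, so it lies in $(\pi\Z)^N$. Being
continuous in $b$, it is independent of $b$. This proves~(iii).
\end{proof}

\subsection{Multi-solitons as functions of $N$ kinks}

\begin{proposition}\label{prop:kinks}
There exist $\sigma_j\in\{\pm1\}$ and $\ell_j\in\R$, depending only on $a$, such
that for every $\mathbf y\in\R^N$
\begin{equation}\label{eq:kinks}
V_{\mathbf y}=F_a(\kappa^\xi),\qquad\text{where}\quad
\kappa^\xi_j(x)=\sigma_jK(a_j(x-\xi_j))
\quad\text{and}\quad\xi_j=\frac{\ell_j-y_j}{a_j}.
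\end{equation}
The function $\Theta=\Phi_a(\kappa^\xi)$ is a system of angles for
$(V_{\mathbf y},a)$, and it converges exponentially fast to points of
$(\pi\Z)^N$ as $x\to\pm\infty$. Moreover, there are functions $\rho_j$ and a
constant $C>0$, depending on $\mathbf y$, such that
\begin{equation}\label{eq:rho}
\rho_j'=-a_j\rho_j\cos\Theta_j,\qquad
C^{-1}e^{-a_j|x|}\leq\rho_j(x)\leq Ce^{-a_j|x|},\qquad
\int_\R\rho_j\sin\Theta_j\rmd x=-1 .
\end{equation}
\end{proposition}

\begin{proof}
We take $b=a$. Let $v_j=\sqrt{a_j}\,e^{(a_jx+y_j)/2}$ and $\Gamma=G(v)$, so that
$\Gamma'=vv^\top$. Expanding $\det(I+i\Gamma)$ in principal minors, which are
Cauchy determinants, we obtain $\tau_{\mathbf y}=\det(I+i\Gamma)$. Hence
\[
V_{\mathbf y}=2\im\bigl(iv^\top(I+i\Gamma)^{-1}v\bigr)
=2v^\top(I+\Gamma^2)^{-1}v .
\]

By Lemma~\ref{lem:algebra} with $P=\diag(v_j)$, we have
$(\Gamma^{-1}v)_j=d_j/v_j$, where the real numbers $d_j\neq0$ depend only on
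$a$. Thus
\[
\zeta=\Gamma^{-1}v+iv
\]
solves~\eqref{eq:ZS} with $q=0$. Its angle has components
$2\arctan(v_j^2/d_j)=\kappa^\xi_j$, if we set $\sigma_j=d_j/|d_j|$ and
$\ell_j=\log(|d_j|/a_j)$. By the same lemma,
$G(\zeta)=G(\Gamma^{-1}v)+G(v)=\Gamma^{-1}+\Gamma$. Consequently
\[
G(\zeta)^{-1}\zeta=(I+\Gamma^2)^{-1}(I+i\Gamma)v=(I-i\Gamma)^{-1}v,
\qquad
m(\zeta)=v^\top(\Gamma^{-1}-\Gamma+2iI)(I+\Gamma^2)^{-1}v .
\]
So $\im m(\zeta)=V_{\mathbf y}$, which is~\eqref{eq:kinks}. The assertions on
$\Theta$ now follow from Proposition~\ref{prop:darboux}, since $\kappa^\xi$ is a
system of angles for $(0,a)$ and converges exponentially fast to points of
$(\pi\Z)^N$.

Let $z=\D\zeta=i(I-i\Gamma)^{-1}v$, whose angle is $\Theta$, and let
$\rho_j=|z_j|^2$. The equation for $\rho_j$ is~\eqref{eq:modulus}. Note that
$\Gamma\to0$ as $x\to-\infty$, and $\Gamma^{-1}=G(\Gamma^{-1}v)\to0$ as
$x\to+\infty$. Hence $G(z)=(\Gamma^{-1}+\Gamma)^{-1}$ tends to $0$ at both ends,
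and so does $\rho_j=a_jG(z)_{jj}$. The limits of $\cos\Theta_j$ belong to
$\{\pm1\}$, so the equation for $\rho_j$ forces $\cos\Theta_j\to\pm1$ as
$x\to\pm\infty$. This convergence is exponential, which gives the bounds on
$\rho_j$. Finally, $\Gamma'=vv^\top$ implies
$zz^\top=i\partial_x\bigl((I-i\Gamma)^{-1}\bigr)$, and therefore
$\int_\R zz^\top\rmd x=-iI$. Since $\im(z_j^2)=\rho_j\sin\Theta_j$, the last
identity in~\eqref{eq:rho} follows.
\end{proof}

\section{Analysis of the Angle Equation}\label{sec:angle}

The $N$ equations in~\eqref{eq:angles} are decoupled, so they can be studied one
at a time.

\subsection{Perturbation of a multi-soliton}

We first show that the system of angles $\Theta$ survives a small perturbation
of the potential, provided that $a$ is adjusted.

\begin{lemma}\label{lem:ift}
Let $V\in\M$, and let $\Theta$ be given by Proposition~\ref{prop:kinks}. There
is $C>0$ such that, if $q_0\in H^1(\R)$ and $\norm{q_0-V}_{L^2}$ is small
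enough, then there exist $b\in\A$ and a system of angles $\theta^0$ for
$(q_0,b)$ with
\[
|b-a|+\norm{\theta^0-\Theta}_{H^1}\leq C\norm{q_0-V}_{L^2}.
\]
\end{lemma}

\begin{proof}
Fix $j$ and omit it from the notation. Since $\Theta',\sin\Theta\in L^2$ and
$H^1\subset L^\infty$, the map
\[
H^1\times\R\times L^2\to L^2,\qquad
(h,\beta,q_0)\mapsto(\Theta+h)'-2q_0-\beta\sin(\Theta+h)
\]
is $\mathcal C^1$. It vanishes at $(0,a,V)$. By the implicit function theorem,
it suffices to show that its derivative in $(h,\beta)$ at this point is
bijective. In view of~\eqref{eq:rho}, this means that for each $g\in L^2$ the
equation
\[
(\rho h)'=\rho\,(g+\mu\sin\Theta)
\]
has exactly one solution $(h,\mu)\in H^1\times\R$. Integration over $\R$ forces
$\mu=\int_\R\rho g$, and then
\[
h(x)=\frac1{\rho(x)}\int_{-\infty}^x\rho\,(g+\mu\sin\Theta)
=-\frac1{\rho(x)}\int_x^{\infty}\rho\,(g+\mu\sin\Theta).
\]
Conversely, these formulas define a solution. Using the first for $x\leq0$ and
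the second for $x\geq0$, we get
$|h|\lesssim e^{-a|\cdot|}*|g+\mu\sin\Theta|$. Thus $h\in L^2$, and $h\in H^1$
by the equation.
\end{proof}

\subsection{Propagation in time}

The next lemma expresses the isospectrality of the flow.

\begin{lemma}\label{lem:flow}
Let $q\in\mathcal C(\R,H^3)$ solve~\eqref{eq:q} and let $\beta>0$. Suppose that
$\theta^0:\R\to\R$ satisfies $(\theta^0)'=2q(0)+\beta\sin\theta^0$ and
$\sin\theta^0\in L^2$. Then for every $t\in\R$ there is
$\theta(t)\in\theta^0+H^1(\R)$ such that
$\theta(t)'=2q(t)+\beta\sin\theta(t)$, with $\theta(0)=\theta^0$.
\end{lemma}

\begin{proof}
Consider the following functions of the independent variables $(t,x,\theta)$:
\[
X=2q+\beta\sin\theta,\qquad
T=-2q_{xx}-2\beta q_x\cos\theta-(\beta^2+2q^2)X .
\]
With $R=2\beta q_{xx}\cos\theta+4\beta qq_x\sin\theta+2\beta^2q_x$, we have
$XT_\theta-TX_\theta=R$ and $T_x=-2q_{xxx}-12q^2q_x-R$. So~\eqref{eq:q} gives
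\begin{equation}\label{eq:lax}
X_t=T_x+XT_\theta-TX_\theta .
\end{equation}
The map $(t,h)\mapsto T(t,\cdot,\theta^0+h)$ is continuous from $\R\times H^1$
to $H^1$. Uniformly on bounded time intervals, it is locally Lipschitz in $h$
and its norm is $O(1+\norm h_{H^1})$. Hence the ordinary differential equation
$\partial_t\theta=T(t,\cdot,\theta)$ has a global solution $\theta=\theta^0+h$
with $h\in\mathcal C^1(\R,H^1)$ and $h(0)=0$. The defect
$e=\partial_x\theta-X(t,\cdot,\theta)$ belongs to $\mathcal C^1(\R,L^2)$ and
vanishes at $t=0$. By~\eqref{eq:lax},
\[
\partial_te=T_x+T_\theta\,\partial_x\theta-X_t-X_\theta T=T_\theta\,e .
\]
Since $T_\theta$ is bounded on bounded time intervals, Gronwall's lemma gives
$e=0$.
\end{proof}

\subsection{Small potentials}

When the potential is small, any solution that reaches $\pi/2$ is close to a
kink.

\begin{lemma}\label{lem:kink}
Let $\beta>0$, and let $r$ be continuous with $\norm r_{L^2}<\sqrt\beta/32$. If
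$\varphi'=2r+\beta\sin\varphi$ on $\R$ and $\varphi(\xi)=\pi/2$, then
\[
\norm{\varphi-K(\beta(\cdot-\xi))}_{L^2}\leq16\beta^{-1}\norm r_{L^2}.
\]
\end{lemma}

\begin{proof}
We may take $\xi=0$. By Taylor's formula, $h=\varphi-K(\beta\,\cdot)$ satisfies
\[
h'+\beta\tanh(\beta x)\,h=g,\qquad h(0)=0,\qquad |g|\leq2|r|+\tfrac\beta2h^2 .
\]
Hence $h(x)=\int_0^x\frac{\cosh\beta s}{\cosh\beta x}g(s)\rmd s$, and the kernel
is at most $2e^{-\beta|x-s|}$. Let $J\ni0$ be a bounded interval on which
$|h|\leq\frac14$. On $J$ we have
\[
|h|\leq2e^{-\beta|\cdot|}*\bigl(2|r|+\tfrac\beta8|h|\mathbf 1_J\bigr).
\]
The function $2e^{-\beta|\cdot|}$ has $L^1$ norm $4/\beta$ and $L^2$ norm
$2/\sqrt\beta$. Applying Young's inequality and absorbing the term in $h$, we
obtain
\[
\norm h_{L^\infty(J)}\leq8\beta^{-1/2}\norm r_{L^2}<\tfrac14,\qquad
\norm h_{L^2(J)}\leq16\beta^{-1}\norm r_{L^2}.
\]
By the first bound and continuity, $|h|<\frac14$ on all of $\R$. So the second
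bound holds for every bounded interval $J\ni0$.
\end{proof}

\section{Stability of Multi-Solitons}\label{sec:stability}

We fix $V=V_{\mathbf x}\in\M$. By Proposition~\ref{prop:kinks}, we can write
$V=F_a(\kappa)$ with $\kappa=\kappa^{\xi^0}$ for some $\xi^0\in\R^N$, and we set
$\Theta=\Phi_a(\kappa)$. In this section, implicit constants may depend on $a$,
$\mathbf x$ and $k$, but not on the solution or on time. We begin with stability
in $L^2$.

\begin{proposition}\label{prop:L2}
Let $q\in\mathcal C(\R,H^3)$ solve~\eqref{eq:q}, with
$\norm{q(0)-V}_{L^2}\leq\delta$. If $\delta$ is small enough, then for every
$t\in\R$ there is $W\in\M$ such that $\norm{q(t)-W}_{L^2}\lesssim\delta$.
\end{proposition}

\begin{proof}
The function $F_b$ and its derivatives in $b$ are smooth and periodic, and they
vanish on $(\pi\Z)^N$. Hence, for $b$ near $a$ and all $\theta,\psi\in\R^N$,
\begin{equation}\label{eq:lip}
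|F_b(\theta)-F_a(\psi)|\lesssim|\theta-\psi|+|b-a|\sum_{j=1}^N|\sin\psi_j| .
\end{equation}

We first remove the solitons. Lemmas~\ref{lem:ift} and~\ref{lem:flow} provide
$b\in\A$ and, for each $t$, a system of angles $\theta(t)\in\Theta+H^1(\R)^N$
for $(q(t),b)$, with $|b-a|+\norm{\theta(0)-\Theta}_{H^1}\lesssim\delta$. Let
\[
r(t)=q(t)+F_b(\theta(t)).
\]
By Proposition~\ref{prop:darboux}(i), $V+F_a(\Theta)=0$, so~\eqref{eq:lip} gives
$\norm{r(0)}_{L^2}\lesssim\delta$. Since $\theta(t)$ and $\Theta$ have the same
limits as $x\to\pm\infty$, integration of~\eqref{eq:trace} gives
\[
\norm{q(t)}_{L^2}^2-\norm{r(t)}_{L^2}^2
=E_b(\Theta(+\infty))-E_b(\Theta(-\infty)).
\]
The right-hand side and $\norm{q(t)}_{L^2}$ are independent of $t$. Therefore
\[
\norm{r(t)}_{L^2}=\norm{r(0)}_{L^2}\lesssim\delta\qquad\text{for all }t\in\R.
\]

We now put the solitons back. Fix $t$ and let $\varphi=\Phi_b(\theta(t))$. By
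Proposition~\ref{prop:darboux}(i) and~(ii),
\begin{equation}\label{eq:back}
\varphi_j'=2r(t)+b_j\sin\varphi_j,\qquad q(t)=r(t)+F_b(\varphi).
\end{equation}
By Proposition~\ref{prop:darboux}(iii), the limits of $\varphi$ are
$\Phi_b(\Theta(\pm\infty))=\Phi_a(\Theta(\pm\infty))$. The continuous function
$\Phi_a(\Theta)-\kappa=\Phi_a(\Phi_a(\kappa))-\kappa$ takes values in
$(2\pi\Z)^N$, so it is constant. We subtract this constant from $\varphi$, which
does not affect~\eqref{eq:back}. Then $\varphi$ has the same limits as $\kappa$.
In other words, $\sigma_j\varphi_j$ goes from $0$ to $\pi$, and so it equals
$\pi/2$ at some point $\xi_j$.

We apply Lemma~\ref{lem:kink} to $\sigma_j\varphi_j$, with potential
$\sigma_jr(t)$ and $\beta=b_j$. Since
$\norm{K(b_j\,\cdot)-K(a_j\,\cdot)}_{L^2}\lesssim|b-a|$, we get
$\norm{\varphi-\kappa^\xi}_{L^2}\lesssim\delta$. The function
$W=F_a(\kappa^\xi)$ belongs to $\M$ by~\eqref{eq:kinks}, and
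$\norm{\sin\kappa_j^\xi}_{L^2}$ does not depend on $\xi$. Thus~\eqref{eq:lip}
and~\eqref{eq:back} yield
\[
\norm{q(t)-W}_{L^2}\leq\norm{r(t)}_{L^2}
+\norm{F_b(\varphi)-F_a(\kappa^\xi)}_{L^2}\lesssim\delta .\qedhere
\]
\end{proof}

To pass from $L^2$ to $H^k$ we need the following well-known property, which is
easily read off from~\eqref{eq:kinks}.

\begin{lemma}\label{lem:M}
For every $k\geq1$, the set $\M$ is bounded in $H^k(\R)$, and $H_{k+1}$ is
constant on $\M$.
\end{lemma}

\begin{proof}
The smooth $2\pi$-periodic functions on $\R^N$ that vanish on $(\pi\Z)^N$ form
an algebra. It contains $F_a$ and is preserved by the operator
$\sum_ja_j\sin\theta_j\,\partial_{\theta_j}$. So each $x$-derivative of
$W=F_a(\kappa^\xi)$, and also the density of $H_{k+1}(W)$, has the form
$f(\kappa^\xi)$, where $f$ belongs to this algebra and is independent of $\xi$.
For such a function,
\begin{equation}\label{eq:dom}
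|f(\kappa^\xi(x))|\lesssim\sum_{j=1}^N|\sin\kappa_j^\xi(x)|
\lesssim e^{-a_1\min_j|x-\xi_j|},
\end{equation}
which proves the first assertion.

By~\eqref{eq:hirota} and~\eqref{eq:kinks}, the flow replaces $\xi_j$ by
$\xi_j+c_jt$. Let $f$ correspond to the density of $H_{k+1}$. By conservation,
$H_{k+1}(W)=\int_\R f(\kappa^{\xi+t\mathbf c})\rmd x$ for all $t$. For large
$t>0$, cut the line at the midpoints between consecutive points $\xi_j+c_jt$,
and recenter the $j$-th piece at $\xi_j+c_jt$. Letting $t\to+\infty$, we obtain
from~\eqref{eq:dom} and dominated convergence
\[
H_{k+1}(W)=\sum_{j=1}^N\int_\R
f\bigl(\sigma_1\pi,\dots,\sigma_{j-1}\pi,\sigma_jK(a_jx),0,\dots,0\bigr)\rmd x .
\]
The right-hand side does not depend on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ solve~\eqref{eq:q} with $\norm{q(0)-V}_{H^k}<\delta$, where $\delta<1$
is small. Let $d(t)$ be the distance in $H^k$ from $q(t)$ to $\M$. It is enough
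to prove that
\begin{equation}\label{eq:goal}
d(t)\lesssim\delta^{1/(2k)}\qquad\text{for all }t\in\R .
\end{equation}
By density and continuous dependence on the data, we may assume that
$q(0)\in H^{k+2}$, so that Proposition~\ref{prop:L2} applies.

Consider a time $t$ at which $d(t)\leq1$. Take $W$ from
Proposition~\ref{prop:L2} and let $h=q(t)-W$. Since $\M$ is bounded in $H^k$, we
have $\norm h_{H^k}\lesssim1$. Interpolating with $\norm h_{L^2}\lesssim\delta$,
we get $\norm h_{H^{k-1}}\lesssim\delta^{1/k}$. By~\eqref{eq:H} and an
integration by parts,
\[
\tfrac12\norm{\partial_x^kh}_{L^2}^2
=\bigl(H_{k+1}(q(t))-H_{k+1}(W)\bigr)
+\int_\R\partial_x^{k+1}W\,\partial_x^{k-1}h\rmd x
-\int_\R\bigl(p_k[W+h]-p_k[W]\bigr)\rmd x .
\]
By conservation and Lemma~\ref{lem:M}, the first term equals
$H_{k+1}(q(0))-H_{k+1}(V)$, which is $O(\delta)$. The second term is
$O(\norm h_{H^{k-1}})$, because $\M$ is bounded in $H^{k+1}$. So is the third,
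because $p_k$ has no linear term and the derivatives of $W$ and $h$ of order at
most $k-1$ are bounded in $L^2\cap L^\infty$. Hence
$d(t)\leq\norm h_{H^k}\lesssim\delta^{1/(2k)}$.

For small $\delta$, this shows in particular that $d(t)\leq1$ implies
$d(t)\leq\frac12$. Since $d$ is continuous and $d(0)<1$, we have $d(t)\leq1$ for
all $t$. This proves~\eqref{eq:goal}, and the theorem follows by returning to
$u=\sqrt2\,q$.
\end{proof}

\end{document}
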